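\documentclass[a4paper, 12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\complex}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\DeclareMathOperator{\alg}{alg}
\DeclareMathOperator{\spn}{span}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}

\begin{document}
\title{A Short Proof that Free Reassemblies are Freely Complemented}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Boschert, Davis and Hiatt: in a free product $M=A_1*\cdots*A_n$ of abelian tracial von Neumann algebras, $2\leq n\leq\infty$, every unital subalgebra $\sum_i u_iA_ip_iu_i^*$ assembled from corners of the $A_i$ has a free complement. The proof rests on one elementary equivalence, which lets a corner slide from one free factor to another. It allows atoms, treats finite and infinite $n$ together, and applies to central corners of arbitrary tracial algebras.
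\end{abstract}

\maketitle

\section{Introduction}

A von Neumann subalgebra $N$ of a tracial von Neumann algebra $M$ is called \textit{freely complemented} (FC) when $M=N*Q$ for some von Neumann subalgebra $Q\neq\complex$, meaning that $N$ and $Q$ are free and generate $M$. Diffuse amenable FC subalgebras of a II$_1$ factor are maximal amenable by \cite{P83}, and Popa has asked whether the converse holds in $L\mathbb{F}_n$. We refer to the introduction of \cite{BDH24} for the history of this problem, and to \cite{S26} for the recent case of the commutator MASA in $L\mathbb{F}_2$.

One of Popa's test cases is the \textit{free reassembly}, obtained by cutting a corner from each factor of $A_1*\cdots*A_n$ and conjugating these corners so that their units add up to $1$ (cf.\ Section 4.1 of \cite{BDIP23}). Boschert, Davis and Hiatt showed that free reassemblies of abelian algebras are FC \cite[Theorem 1.1]{BDH24}. We reprove their theorem in the following slightly more general form.

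\begin{thrm}\label{thmA}
Let $M=A_1*\cdots*A_n$ be a free product of tracial von Neumann algebras, $2\leq n\leq\infty$. Suppose that central projections $p_i\in A_i$ and unitaries $u_i\in\U(M)$ satisfy $\sum_i u_ip_iu_i^*=1$, and put $\A=\sum_i u_iA_ip_iu_i^*$. Then $M=\A*Q$ for some von Neumann subalgebra $Q\subset M$.
\end{thrm}

No separability or diffuseness is assumed. If the $A_i$ are abelian then so is $\A$, so $Q\neq\complex$ except in the degenerate case where $M$ itself is abelian.

The proof in \cite{BDH24} writes down a complement and verifies freeness directly. A unitary, shown to exist by an $R$-transform computation, is expanded in an infinite series of words, and the resulting formal sums are put through a four-step rewriting procedure. For $n\geq3$ that proof also needs a partition of unity in $A_1$ with prescribed traces, which is available when $A_1$ is diffuse.

Here the conjugating unitaries never enter a trace computation. If $N=P*Q$ and $e\in P$ is a projection, then adjoining an algebra $B\subset eMe$ freely to $eNe$ is the same as adjoining it freely to $ePe$ while keeping $Q$ free (Lemma \ref{lem:attach}). The first description does not mention $P$ or $Q$, and it is invariant under conjugation by unitaries of $N$. So $B$ can be slid into whichever factor contains a conjugate of $e$. The theorem follows by building $M$ up from $\complex$ and sliding each new piece into place. Besides basic properties of freeness and of finite von Neumann algebras, we use only the classical normal form of two projections. In Section 3 we recover the abelian complements of \cite{BDH24} in the same way.

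\medskip
\textbf{Attribution:}
The idea of moving corners by unitaries taken from the algebra of two free projections is from \cite{BDH24}, as is the conjugation that ends our proof. One direction of Lemma \ref{lem:attach} is a variant of Dykema's \cite[Theorem 1.2]{D93}. Adjoining an algebra freely under a projection, and relocating that projection inside the base algebra, appear for II$_1$ factors in his construction of free subproducts \cite[Proposition 3.1]{D02}. Lemma \ref{lem:two} can be read off from the known structure of two free projections \cite[Theorem 1.1]{D93}, which goes back to Voiculescu; we include a direct proof. The word ``slide'' is borrowed from the analogous move on graphs of groups. What this note adds is the two-way use of Lemma \ref{lem:attach} and the induction built on it.

\section{Sliding Corners in a Free Product}

In this section $(M,\tau)$ is a tracial von Neumann algebra. Corners $eMe$ carry the normalized trace, and $X^\circ$ is the set of trace $0$ elements of $X$. We write $e\sim f$ for equivalence of projections, which in a finite von Neumann algebra is the same as unitary conjugacy. Recall that freeness is associative and passes from unital $*$-algebras to their weak closures \cite{VDN92}. Also, since $\tau$ is a trace, two such algebras $X,Y$ are free as soon as
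\begin{equation}\label{eq:free}
\tau(x_1y_1\cdots x_my_m)=0\qquad\text{for all } m\geq1,\ x_j\in X^\circ,\ y_j\in Y^\circ .
\end{equation}
(An alternating word of odd length is shortened by moving its last letter to the front and centering the product of the two letters that meet.)

Let $N\subset M$ be a unital von Neumann subalgebra, $e\in N$ a projection, and $B\subset eMe$ a von Neumann algebra with unit $e$. We say that $B$ is \textit{attached to $N$} (at $e$) if $B$ and $eNe$ are free in $eMe$. This is automatic when $eNe=\complex e$, and holds by convention when $e=0$.

\begin{lemma}\label{lem:attach}
Let $P,Q\subset M$ be free von Neumann subalgebras, and let $B$ be attached to $P$ at $e$. Then $B$ is attached to $P\vee Q$ if and only if $P\vee B$ is free from $Q$.
\end{lemma}

\begin{proof}
We may assume $e\neq0$. Consider the two sets of words
\begin{align*}
V&=\{x_0b_1x_1\cdots b_mx_m : m\geq1,\ b_j\in B^\circ,\ x_0,x_m\in P,\ x_1,\dots,x_{m-1}\in(ePe)^\circ\},\\
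W&=\{y_1x_1\cdots x_{m-1}y_m : m\geq1,\ y_j\in Q^\circ,\ x_j\in P^\circ\}.
\end{align*}
A letter $x\in P$ between two letters of $B$ can be replaced by $exe$. So splitting letters into scalar and centered parts gives, by induction on length,
\[
\alg(P,B)=P+\spn V,\qquad \alg(P,Q)=P+\spn PWP.
\]
The trace vanishes on $V$ and on $PWP$: move the last letter to the front and use that $B$ is free from $ePe$, respectively that $Q$ is free from $P$. Hence $P^\circ\cup V$ spans $\alg(P,B)^\circ$, and $(ePe)^\circ\cup ePWPe$ spans $(e\alg(P,Q)e)^\circ$. We show that each of the two conditions in the lemma is equivalent to
\begin{equation}\label{eq:common}
\tau(v_1w_1\cdots v_lw_l)=0\qquad\text{for all } l\geq1,\ v_j\in V,\ w_j\in W.
\end{equation}

By \eqref{eq:free}, $P\vee B$ is free from $Q$ if and only if $\tau$ vanishes on the words $z_1y_1\cdots z_my_m$ with $z_j\in P^\circ\cup V$ and $y_j\in Q^\circ$. Those with every $z_j\in P^\circ$ have trace $0$ by hypothesis. The others are, up to cyclic rotation, exactly the words in \eqref{eq:common}.

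Likewise, $B$ is attached to $P\vee Q$ if and only if $\tau$ vanishes on the words $b_1z_1\cdots b_mz_m$ with $b_j\in B^\circ$ and $z_j\in(ePe)^\circ\cup ePWPe$. Those with every $z_j\in(ePe)^\circ$ have trace $0$ by hypothesis. Since $eb_je=b_j$, the others are again, up to cyclic rotation, exactly the words in \eqref{eq:common}.
\end{proof}

\begin{lemma}[Sliding]\label{lem:slide}
Let $N=P*Q\subset M$ and let $B$ be attached to $N$ at $e$. If $w\in\U(N)$ and $wew^*\in P$, then
\[
N\vee B=(P\vee wBw^*)*Q.
\]
\end{lemma}

\begin{proof}
Since $wNw^*=N$, the algebra $wBw^*$ is attached to $N$, and in particular to $P$. By Lemma \ref{lem:attach}, $P\vee wBw^*$ is free from $Q$. Together they generate $N\vee B$, because $w\in N$.
\end{proof}

We refer to this as \textit{sliding $B$ onto $wew^*\in P$}. The roles of $P$ and $Q$ can of course be exchanged. The last lemma provides projections to slide onto.

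\begin{lemma}\label{lem:two}
Let $p,q\in M$ be free projections with $\tau(p)+\tau(q)\leq1$. Put $r=p\vee q$ and $T=rW^*(p,q)r$. Then $\tau(r)=\tau(p)+\tau(q)$, and $T=E*F$ inside $rMr$, where each of $E$ and $F$ has the form $\complex e+\complex(r-e)$ for a projection $e$ with $e\sim p$ and $r-e\sim q$ in $T$.
\end{lemma}

\begin{proof}
Put $a=\tau(p)$ and $b=\tau(q)$. If $ab=0$, take $E=F=\complex r$. Otherwise we use the normal form of two projections (\cite{H69}, \cite[Theorem V.1.41]{T79}): $W^*(p,q)$ is the direct sum of the scalar multiples of $p\wedge q$, $p\wedge q^\perp$, $p^\perp\wedge q$, $p^\perp\wedge q^\perp$ and an algebra $Z\otimes M_2(\complex)$, where $Z$ is abelian and singly generated and $p,q$ have rank one in every fiber. Let
\[
h=\frac{(p-a)(q-b)}{\sqrt{ab(1-a)(1-b)}}.
\]
By freeness, $h,h^2,h^3,\dots$ are orthonormal in $L^2M$. So if $h\xi=\lambda\xi$ with $0\neq\xi\in M$, then $\lambda^k\|\xi\|_2^2=\tau(h^k\xi\xi^*)\to0$, and therefore $|\lambda|<1$. This has three consequences.
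\begin{itemize}
\item $p\wedge q=0$, since $h$ multiplies it by $\sqrt{(1-a)(1-b)/(ab)}\geq1$. Thus $\tau(r)=a+b$.
\item One of $p\wedge q^\perp$ and $p^\perp\wedge q$ is $0$, since $h$ multiplies them by reciprocal scalars.
\item $Z$ has no atoms, since $h$ would have determinant $1$ in a summand $M_2(\complex)$.
\end{itemize}
Hence $T\cong(L^\infty[0,1]\otimes M_2(\complex))\oplus\complex$. The first summand has trace $2\min(a,b)$, and $p,q$ have rank one in it. The second has trace $|a-b|$, is absent if $a=b$, and lies under whichever of $p,q$ has the larger trace.

Once the trace is normalized, this description depends only on the ratio $a/b$. So it also describes $W^*(p',q')$ for free projections $p',q'$ of traces $a/(a+b)$ and $b/(a+b)$, whose join is $1$. We may thus identify $T$ with $W^*(p',q')$, preserving the normalized trace. Comparing ranks gives $p'\sim r-q'\sim p$ and $q'\sim r-p'\sim q$. Take $E=\complex p'+\complex(r-p')$ and $F=\complex q'+\complex(r-q')$.
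\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
By adding factors $A_i=\complex$ with $p_i=0$, we may assume $n=\infty$. Put $r_k=\bigvee_{i\geq k}p_i$. We have $\sum_i\tau(p_i)=1$ and $\tau(r_k)\leq\sum_{i\geq k}\tau(p_i)\to0$. So Lemma \ref{lem:two} applies to the free pair $p_k,r_{k+1}$. It gives $\tau(r_k)=\tau(p_k)+\tau(r_{k+1})$ for all $k$, whence $r_1=1$. Let
\[
A_{<k}=A_1\vee\cdots\vee A_{k-1},\qquad M_k=A_{<k}\vee W^*(r_k).
\]
The algebras $M_k$ increase from $M_1=\complex$ and generate $M$. We construct unitaries $w_k\in\U(M)$, increasing sequences of algebras $P_k$ and $Q_k$, and projections $e_k\in P_k$ and $f_k\in Q_k$ such that
\begin{equation}\label{eq:ind}
M_k=P_k*Q_k,\qquad P_k=\bigoplus_{i<k}w_iA_ip_iw_i^*\oplus\complex e_k,\qquad e_k\sim f_k\sim r_k\ \text{ in } M_k.
\end{equation}
Start with $P_1=Q_1=\complex$ and $e_1=f_1=1$, and suppose \eqref{eq:ind} holds for $k$.

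Let $E,F\subset r_kMr_k$ be given by Lemma \ref{lem:two} for $p_k,r_{k+1}$. We pass from $M_k$ to $M_{k+1}$ by adjoining $E$, $F$, $A_kp_k$ and $A_k(1-p_k)$, in this order. Each of the four is attached to the algebra generated before it. This is Lemma \ref{lem:attach} with the following choices:
\[
\begin{array}{l|l|l}
B & P & Q\\ \hline
E & W^*(r_k) & A_{<k}\\
F & W^*(r_k)\vee E & A_{<k}\\
A_kp_k & W^*(p_k) & A_{<k}\vee W^*(r_{k+1})\\
A_k(1-p_k) & W^*(p_k)\vee A_kp_k & A_{<k}\vee W^*(r_{k+1})
\end{array}
\]
Indeed, the corner of $P$ under the unit of $B$ is $E$ in the second row and is scalar in the others, so $B$ is attached to $P$. And $P\vee B$ is free from $Q$, because it lies in $W^*(p_k,r_{k+1})\subset\bigvee_{i\geq k}A_i$ in the first two rows and in $A_k$ in the last two.

Now apply Lemma \ref{lem:slide} four times. First slide $E$ onto $e_k\in P_k$ and $F$ onto $f_k\in Q_k$. This gives $M_k\vee E\vee F=P'*Q'$, where $P'$ is $P_k$ with its last summand split as $\complex e\oplus\complex e_{k+1}$, and $Q'\supset Q_k$ contains projections $f$ and $f_{k+1}$, with
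\[
e\sim f\sim p_k,\qquad e_{k+1}\sim f_{k+1}\sim r_{k+1}\qquad\text{in } P'*Q'.
\]
Then slide $A_kp_k$ onto $e\in P'$, calling the unitary used $w_k$, and slide $A_k(1-p_k)$ onto $1-f\in Q'$. The result is \eqref{eq:ind} for $k+1$.

Finally, $P_\infty=\bigvee_kP_k$ and $Q_\infty=\bigvee_kQ_k$ are free and generate $M$. Since $\tau(e_k)\to0$, we have $\sum_iw_ip_iw_i^*=1$ and $P_\infty=\bigoplus_iw_iA_ip_iw_i^*$. So $u=\sum_iu_ip_iw_i^*$ is a unitary with $uP_\infty u^*=\A$, and $M=\A*uQ_\infty u^*$.
\end{proof}

\section{Abelian Complements}

The algebras $E$ and $F$ served only to create projections of the right size in the two factors. When $A_1$ already contains such projections, for instance when $n=2$ or $A_1$ is diffuse, they can be dispensed with. Sliding then yields the explicit decomposition found in the proof of \cite[Theorem 2.5]{BDH24}, which that paper uses again in its work on the weak FC property.

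\begin{cor}
In Theorem \ref{thmA}, assume that the $A_i$ are abelian and that $A_1$ contains a partition of unity $(q_i)$ with $q_1=p_1$ and $\tau(q_i)=\tau(p_i)$. Then there are unitaries $v_i\in W^*(p_i,q_i)$ with $v_ip_iv_i^*=q_i$ for $i\geq2$, and $M$ is the free product of the abelian algebras
\[
\A_1=A_1p_1+\sum_{i\geq2}v_iA_ip_iv_i^*,\qquad \A_i=A_i(1-p_i)+v_i^*A_1q_iv_i\quad(i\geq2).
\]
Moreover, $\A_1$ is unitarily conjugate to $\A$.
\end{cor}

\begin{proof}
Lemma \ref{lem:two}, applied to $p_i$ and $1-q_i$, gives $p_i\sim q_i$ in $W^*(p_i,q_i)$, so the $v_i$ exist. They lie in the free product of the algebras
\[
D_1=A_1p_1+\sum_{i\geq2}\complex q_i,\qquad D_i=A_i(1-p_i)+\complex p_i\quad(i\geq2).
\]
Adjoin to this free product the corners $A_2p_2$, $A_1q_2$, $A_3p_3$, $A_1q_3,\dots$, one at a time. At each stage the algebra generated so far is a free product of subalgebras of the $A_i$, and the unit of the next corner is minimal (or zero) in one of them. So that corner is attached, by Lemma \ref{lem:attach}.

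Slide $A_ip_i$ onto $q_i$ in the first factor using $v_i$, and $A_1q_i$ onto $p_i$ in the $i$-th factor using $v_i^*$, each time taking for $Q$ in Lemma \ref{lem:slide} the join of the other factors. The factors stay free, they increase from the $D_i$ to the $\A_i$, and in the limit they generate $M$. With $v_1=1$, the unitary $\sum_iu_ip_iv_i^*$ conjugates $\A_1$ onto $\A$.
\end{proof}

\end{document}
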